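\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}[1]{\mathcal{#1}}
\newcommand{\F}[1]{\mathfrak{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Vh}{\hat{\mathcal{V}}}

\title[The Smallest Cyclic Coinvariant Subspace]{The Smallest Cyclic Coinvariant
Subspace of a Finitely Correlated Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuller proved that a finitely correlated, fully coisometric representation of a
product system of $C^*$-correspondences over $\mathbb{N}^k$ has a unique minimal
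cyclic coinvariant subspace. This subspace can be found from a single
correspondence in the system, the algebra compresses on it to a $C^*$-algebra,
and the compressed representation is a complete unitary invariant. We give a
short proof of these results, based on one norm inequality and the commutativity
of a semigroup of endomorphisms. The method also shows that the projection onto
this subspace always belongs to the \textsc{wot}-closed algebra of the
representation.
\end{abstract}

\maketitle

\section{Introduction}

Product systems of $C^*$-correspondences over $\N^k$ provide a common language
for row contractions, commuting contractions, and representations of graphs and
higher-rank graphs. Their representation theory was developed by Muhly and Solel
\cite{MS1,MS2} for $k=1$ and by Fowler \cite{Fow} for discrete semigroups. An
isometric representation is \emph{finitely correlated} when it is generated by a
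finite dimensional coinvariant subspace. For the Cuntz algebras this notion goes
back to Bratteli and Jorgensen \cite{BJ}; see also \cite{BJKW}. Davidson, Kribs
and Shpigel \cite{DKS} classified these representations by means of a unique
minimal cyclic coinvariant subspace $\Vh$.

Fuller \cite[Theorem 3.19 and Corollary 3.21]{Ful} extended the classification to
fully coisometric representations of product systems over $\N^k$. He also showed
that $\Vh$ does not change if the product system is replaced by one fibre
$E(\bm)$ with $\bm\geq(1,\ldots,1)$. His proof treats a single correspondence
first, obtaining uniqueness from a decomposition into irreducible summands. It
passes to higher rank through the theory of doubly commuting dilations and an
analysis of auxiliary subspaces, one coordinate at a time. Fuller and Yang
\cite{FY} adapted the last step to single vertex $2$-graphs. More recently
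Brothier and Wijesena \cite{BW}, for $\Sc{O}_2$, and Brothier, Sims and Wijesena
\cite{BSW}, for row-finite locally convex $k$-graphs, constructed $\Vh$ as a
smallest complete submodule. They work with direct limits indexed by trees, and
\cite{BSW} relies on a technical compactness lemma.

We give a short proof of Fuller's theorem in its full generality. A
representation determines commuting endomorphisms $\alpha_\bn$, and a projection
$P$ has cyclic coinvariant range exactly when $\alpha_\bn(P)$ increases to $I$.
Two observations then do the work. First, since $\alpha_\bn$ is contractive and
multiplicative, a non-zero coinvariant subspace makes angle zero with any cyclic
coinvariant subspace. This shows at once that $\Vh$ lies in \emph{every} cyclic
coinvariant subspace, including the infinite dimensional ones. Second, each
$\alpha_\bn$ preserves the class of cyclic coinvariant projections for $E(\bm)$.
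The smallest such projection therefore satisfies $P\leq\alpha_\bn(P)$, which is
coinvariance for the whole product system. We need no irreducible decomposition,
no doubly commuting dilations and no theorem on reductive algebras.

Several ingredients are borrowed. The endomorphisms appear in
\cite{MS2,Fow,SZ}. Projections with $P\leq\alpha_\bn(P)$ are familiar from
Arveson's work on $E_0$-semigroups \cite{Arv}, and as the subharmonic projections
of quantum Markov semigroups, where $\Vh$ corresponds to the minimal recurrent
projection of \cite{RZ}. The construction of $\Vh$ from a maximal orthogonal
family is that of \cite{DKS}. The idea of finding an intersection by showing that
a product of projections has norm one is Fuller's \cite[Lemma 2.12]{Ful}. Our
Lemma \ref{meet} shortens his estimate to one line and allows either subspace to
be the finite dimensional one. Finally, our proof of self-adjointness combines a
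complementation argument of Davidson \cite[Lemma 2.23]{Ful} with von Neumann's
ampliation trick. No result from these papers is assumed beyond the basic
formalism recalled in \S\ref{prelim}.

In \S\ref{main section} we prove the main results, Theorem \ref{main} and
Corollary \ref{invariant}, for all $k$ simultaneously. In \S\ref{wot section} we
show that the \textsc{wot}-closed algebra of the representation always contains
the projection onto $\Vh$. In \cite{Ful} this was proved for graphs and
$k$-graphs satisfying a double-cycle condition.

\section{\texorpdfstring{Product Systems of $C^*$-correspondences over
$\mathbb{N}^k$}{Product Systems of C*-correspondences}}\label{main section}

\subsection{Preliminaries and Notation}\label{prelim}
As in \cite{Ful}, $\Sc{A}$ is a unital $C^*$-algebra and its representations are
unital. Subspaces are closed, and $P_{\Sc{M}}$ is the projection onto $\Sc{M}$.
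Limits in $\bn$ are taken along the directed set $\N^k$.

A \emph{product system} $E$ over $\N^k$ is a family of $C^*$-correspondences
$E(\bn)$ over $\Sc{A}$, with $E(\mathbf{0})=\Sc{A}$, and with an associative
multiplication identifying $E(\bm)\otimes E(\bn)$ with $E(\bm+\bn)$. A single
correspondence, together with its tensor powers, is the case $k=1$. A
\emph{representation} $(A,\sigma)$ of $E$ on a Hilbert space $\Sc{V}$ consists of
completely contractive linear maps $A_\bn:E(\bn)\to\Sc{B}(\Sc{V})$ such that
$A_{\mathbf{0}}=\sigma$ is a representation of $\Sc{A}$ and
$A_{\bm+\bn}(\xi\eta)=A_\bm(\xi)A_\bn(\eta)$. In \cite{Ful} it is recorded as the
tuple $(A_{\mathbf{e}_1},\ldots,A_{\mathbf{e}_k},\sigma)$.

We use the standard formalism of \cite{MS1}. If $X$ intertwines two
representations of $\Sc{A}$, then $I\otimes X:\xi\otimes h\mapsto\xi\otimes Xh$
is bounded between the corresponding interior tensor products. The map
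$X\mapsto I\otimes X$ is contractive and respects products and adjoints. It is
also strongly continuous on bounded sets, as one sees on elementary tensors. The
formula $\tilde A_\bn(\xi\otimes v)=A_\bn(\xi)v$ defines a contraction
$\tilde A_\bn:E(\bn)\otimes_\sigma\Sc{V}\to\Sc{V}$ which intertwines the left
actions of $\Sc{A}$, and
\begin{equation}\label{factor}
 \tilde A_{\bm+\bn}=\tilde A_\bm(I\otimes\tilde A_\bn).
\end{equation}
The representation is \emph{isometric} if every $\tilde A_\bn$ is an isometry,
and \emph{fully coisometric} if every $\tilde A_\bn$ is a coisometry. By
\eqref{factor} it suffices to check either property for
$\bn=\mathbf{e}_1,\ldots,\mathbf{e}_k$.

Let $(S,\rho)$ be a representation on $\Sc{H}$, and let $\F{S}$ be the unital
\textsc{wot}-closed algebra that it generates. Thus $\F{S}$ is the
\textsc{wot}-closed span of the operators $S_\bn(\xi)$. Write $\F{S}[\Sc{M}]$ for
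the closed span of $\F{S}\Sc{M}$. A subspace $\Sc{M}$ is \emph{coinvariant} if it
is $\F{S}^*$-invariant, and \emph{cyclic} if $\F{S}[\Sc{M}]=\Sc{H}$. A
\emph{minimal coinvariant} subspace is one which is minimal among the non-zero
coinvariant subspaces.

When $(S,\rho)$ is isometric, define
\begin{equation*}
 \alpha_\bn(X)=\tilde S_\bn(I\otimes X)\tilde S_\bn^*,\qquad X\in\rho(\Sc{A})'.
\end{equation*}
Since $\tilde S_\bn$ is an isometric intertwiner, $\alpha_\bn$ is a
$*$-endomorphism of $\rho(\Sc{A})'$, strongly continuous on bounded sets. By
\eqref{factor} we have $\alpha_\bm\alpha_\bn=\alpha_{\bm+\bn}$, so these
endomorphisms commute. They are unital exactly when $(S,\rho)$ is fully
coisometric. If $\Sc{M}$ reduces $\rho$, then $I\otimes P_{\Sc{M}}$ is the
projection onto $E(\bn)\otimes\Sc{M}$, so that
\begin{equation}\label{range}
 \alpha_\bn(P_{\Sc{M}})\Sc{H}=\tilde S_\bn(E(\bn)\otimes\Sc{M})
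 =\bigvee_{\xi\in E(\bn)}S_\bn(\xi)\Sc{M}.
\end{equation}

\subsection{Minimal Isometric Dilations}
\begin{definition}
A representation $(S,\rho)$ on $\Sc{H}$ is a \emph{dilation} of $(A,\sigma)$ on
$\Sc{V}\subseteq\Sc{H}$ if $\Sc{V}$ is coinvariant and
$A_\bn(\xi)=P_{\Sc{V}}S_\bn(\xi)|_{\Sc{V}}$ for all $\bn$ and $\xi$. The dilation
is \emph{minimal} if $\Sc{V}$ is cyclic.
\end{definition}

For any dilation we have
$P_{\Sc{V}}\tilde S_\bn=\tilde A_\bn(I\otimes P_{\Sc{V}})$, and hence
\begin{equation}\label{adjoint}
 \tilde S_\bn^*v=\tilde A_\bn^*v\in E(\bn)\otimes\Sc{V}\qquad(v\in\Sc{V}).
\end{equation}
Fully coisometric representations always have minimal isometric dilations, by a
theorem of Shalit (see \cite[Theorem 3.6]{Ful}). We will not need this, since the
dilation is given in each statement below.

\begin{lemma}\label{coiso}
A minimal isometric dilation $(S,\rho)$ of $(A,\sigma)$ is fully coisometric if
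and only if $(A,\sigma)$ is.
\end{lemma}

\begin{proof}
If $\tilde S_\bn^*$ is isometric then so is $\tilde A_\bn^*$, by \eqref{adjoint}.
Conversely, suppose every $\tilde A_\bn^*$ is isometric. Then \eqref{adjoint}
gives $\langle\alpha_\bn(P_{\Sc{V}})v,v\rangle=\|v\|^2$ for $v\in\Sc{V}$, so
$P_{\Sc{V}}\leq\alpha_\bn(P_{\Sc{V}})$. Hence the net $\alpha_\bn(P_{\Sc{V}})$ is
increasing, and its limit is $I$ by \eqref{range} and minimality. Therefore
$\alpha_\bm(I)=\lim_\bn\alpha_{\bm+\bn}(P_{\Sc{V}})=I$ for every $\bm$.
\end{proof}

\begin{lemma}\label{dictionary}
Let $(S,\rho)$ be isometric and fully coisometric. A subspace $\Sc{M}$ is
coinvariant if and only if $P_{\Sc{M}}\in\rho(\Sc{A})'$ and
$P_{\Sc{M}}\leq\alpha_\bn(P_{\Sc{M}})$ for all $\bn$. In that case
$\alpha_\bn(P_{\Sc{M}})$ increases to the projection onto $\F{S}[\Sc{M}]$, and
$\F{S}[\Sc{M}]$ reduces $\F{S}$.
\end{lemma}

\begin{proof}
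By \eqref{range}, $\Sc{M}^\perp$ is invariant if and only if it reduces $\rho$
and $\alpha_\bn(I-P_{\Sc{M}})\leq I-P_{\Sc{M}}$ for all $\bn$. As
$\alpha_\bn(I)=I$, this is the stated criterion. It makes the net
$\alpha_\bn(P_{\Sc{M}})$ increasing, and by \eqref{range} the limit $Q$ is the
projection onto $\F{S}[\Sc{M}]$. Since
$\alpha_\bm(Q)=\lim_\bn\alpha_{\bm+\bn}(P_{\Sc{M}})=Q$, the invariant subspace
$\F{S}[\Sc{M}]$ is also coinvariant.
\end{proof}

\subsection{Finitely Correlated Representations}
\begin{definition}
An isometric representation is \emph{finitely correlated} if it is a minimal
dilation of a representation on a non-zero finite dimensional space.
\end{definition}

The next lemma is the only estimate in the paper.

\begin{lemma}\label{meet}
Let $(S,\rho)$ be isometric and fully coisometric. Let $\Sc{M}$ and $\Sc{N}$ be
coinvariant subspaces, with $\Sc{M}$ non-zero and $\Sc{N}$ cyclic. If either of
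them is finite dimensional, then $\Sc{M}\cap\Sc{N}\neq\{0\}$.

In particular, a finite dimensional minimal coinvariant subspace is contained in
every cyclic coinvariant subspace.
\end{lemma}

\begin{proof}
Take a unit vector $x\in\Sc{M}$. By Lemma \ref{dictionary},
$\alpha_\bn(P_{\Sc{M}})x=x$ and $\alpha_\bn(P_{\Sc{N}})x\to x$. Thus
\begin{equation*}
 \|P_{\Sc{N}}P_{\Sc{M}}\|\geq\|\alpha_\bn(P_{\Sc{N}}P_{\Sc{M}})x\|
 =\|\alpha_\bn(P_{\Sc{N}})x\|\longrightarrow1.
\end{equation*}
A finite rank operator attains its norm, so $\|P_{\Sc{N}}P_{\Sc{M}}y\|=1$ for
some unit vector $y$. This forces $y\in\Sc{M}\cap\Sc{N}$. If $\Sc{M}$ is minimal,
the non-zero coinvariant subspace $\Sc{M}\cap\Sc{N}$ must equal $\Sc{M}$.
\end{proof}

We can now prove \cite[Theorem 3.19]{Ful}. Here \emph{smallest} means contained
in all others, so a smallest cyclic coinvariant subspace is in particular the
unique minimal one.

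\begin{theorem}\label{main}
Let $(A,\sigma)$ be a fully coisometric representation of $E$ on a finite
dimensional space $\Sc{V}$, generating the unital algebra $\F{A}$. Let $(S,\rho)$
be a minimal isometric dilation on $\Sc{H}$, generating the unital
\textsc{wot}-closed algebra $\F{S}$. Choose a maximal family
$\Sc{V}_1,\ldots,\Sc{V}_r$ of pairwise orthogonal minimal $\F{A}^*$-invariant
subspaces of $\Sc{V}$, and put $\Vh=\Sc{V}_1\oplus\cdots\oplus\Sc{V}_r$.
\begin{enumerate}
 \item[(i)] $\Vh$ is the smallest cyclic coinvariant subspace both for $\F{S}$ on
 $\Sc{H}$ and for $\F{A}$ on $\Sc{V}$.
 \item[(ii)] If $\bm\geq(1,\ldots,1)$, then the representation $(S_\bm,\rho)$ of
 the correspondence $E(\bm)$ is a minimal isometric dilation of $(A_\bm,\sigma)$,
 and $\Vh$ is the smallest cyclic coinvariant subspace for each of them.
 \item[(iii)] $\F{S}^*|_{\Vh}$ is a $C^*$-algebra.
\end{enumerate}
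\end{theorem}

\begin{proof}
By Lemma \ref{coiso}, $(S,\rho)$ is fully coisometric. As
$\F{A}^*=\F{S}^*|_{\Sc{V}}$, coinvariance of a subspace of $\Sc{V}$ means the
same for $\F{A}$ as for $\F{S}$.

(i) By Lemma \ref{meet}, every cyclic coinvariant subspace of $\Sc{H}$ contains
each $\Sc{V}_j$, and so contains $\Vh$. For a coinvariant subspace
$\Sc{U}\subseteq\Sc{V}$ we have
\begin{equation*}
 \Sc{V}\ominus\F{A}[\Sc{U}]=\Sc{V}\cap\F{S}[\Sc{U}]^\perp.
\end{equation*}
This subspace is coinvariant, and by Lemma \ref{meet} it is zero exactly when
$\F{S}[\Sc{U}]^\perp$ is zero. Thus $\Sc{U}$ is cyclic for $\F{A}$ if and only if
it is cyclic for $\F{S}$. For $\Sc{U}=\Vh$ the displayed subspace is zero, since
otherwise it would contain a minimal coinvariant subspace orthogonal to every
$\Sc{V}_j$. So $\Vh$ is cyclic in both senses.

(ii) The endomorphisms associated with $(S_\bm,\rho)$ are the $\alpha_{j\bm}$,
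$j\in\N$, and the sequence $j\bm$ is cofinal in $\N^k$. By Lemma
\ref{dictionary}, a cyclic coinvariant subspace for $(S,\rho)$ is therefore also
one for $(S_\bm,\rho)$. This applies to $\Sc{V}$, so $(S_\bm,\rho)$ is a minimal
dilation. By (i) with $k=1$, the representations $(S_\bm,\rho)$ and
$(A_\bm,\sigma)$ have a common smallest cyclic coinvariant subspace $\Sc{W}$. It
also applies to $\Vh$, so $\Sc{W}\subseteq\Vh$.

Now fix $\bn\in\N^k$. Since the endomorphisms commute,
\begin{equation*}
 \alpha_{j\bm}\bigl(\alpha_\bn(P_{\Sc{W}})\bigr)
 =\alpha_\bn\bigl(\alpha_{j\bm}(P_{\Sc{W}})\bigr)\nearrow\alpha_\bn(I)=I
 \qquad\text{as }j\to\infty.
\end{equation*}
By Lemma \ref{dictionary}, the range of $\alpha_\bn(P_{\Sc{W}})$ is cyclic and
coinvariant for $(S_\bm,\rho)$. But $\Sc{W}$ is the smallest such subspace, so
$P_{\Sc{W}}\leq\alpha_\bn(P_{\Sc{W}})$. As $\bn$ was arbitrary, $\Sc{W}$ is
coinvariant for $(S,\rho)$. It is certainly cyclic for $(S,\rho)$, so
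$\Vh\subseteq\Sc{W}$ by (i).

(iii) Let $d\geq1$, and consider the direct sum of $d$ copies of $(S,\rho)$,
which generates $\F{S}^{(d)}$ on $\Sc{H}^{(d)}$. The subspace $\Vh^{(d)}$ is a
sum of finite dimensional minimal coinvariant subspaces. By Lemma \ref{meet} it
lies in every cyclic coinvariant subspace of $\Sc{H}^{(d)}$. In particular,
\begin{equation}\label{split}
 \Vh^{(d)}\subseteq\Sc{M}\oplus\F{S}^{(d)}[\Sc{M}]^\perp
 \qquad\text{for every coinvariant }\Sc{M}\subseteq\Sc{H}^{(d)},
\end{equation}
because the right hand side is cyclic and coinvariant.

Take $x=(v_1,\ldots,v_d)$, where the $v_i$ form a basis of $\Vh$, and let
$\Sc{M}=\F{S}^{*(d)}x\subseteq\Vh^{(d)}$. By \eqref{split},
$\Vh^{(d)}\ominus\Sc{M}$ is orthogonal to $\F{S}^{(d)}[\Sc{M}]$. Hence for each
$T\in\F{S}$ the projection of $T^{(d)}x$ onto $\Vh^{(d)}$ lies in $\Sc{M}$. That
is, there is an $R\in\F{S}$ with $P_{\Vh}Tv_i=R^*v_i$ for all $i$. So
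$(T^*|_{\Vh})^*=P_{\Vh}T|_{\Vh}=R^*|_{\Vh}$, and the finite dimensional algebra
$\F{S}^*|_{\Vh}$ is self-adjoint.
\end{proof}

The classification \cite[Corollary 3.21]{Ful} follows. We include the standard
argument for uniqueness of the dilation.

\begin{corollary}\label{invariant}
Let $(S,\rho)$ and $(T,\tau)$ be finitely correlated, fully coisometric
representations of $E$, with smallest cyclic coinvariant subspaces $\Sc{V}_S$ and
$\Sc{V}_T$. They are unitarily equivalent if and only if their compressions to
$\Sc{V}_S$ and $\Sc{V}_T$ are unitarily equivalent.
\end{corollary}

\begin{proof}
The subspaces exist by Lemma \ref{coiso} and Theorem \ref{main}. A unitary
equivalence must carry $\Sc{V}_S$ onto $\Sc{V}_T$, and so restricts to an
equivalence of the compressions.

Conversely, let $u:\Sc{V}_S\to\Sc{V}_T$ be a unitary intertwining the
compressions. Then $U_\bn=\tilde T_\bn(I\otimes u)\tilde S_\bn^*$ is a unitary
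from $\tilde S_\bn(E(\bn)\otimes\Sc{V}_S)$ onto
$\tilde T_\bn(E(\bn)\otimes\Sc{V}_T)$. By Lemma \ref{dictionary}, these two nets
of subspaces increase and have dense unions. By \eqref{factor},
\begin{equation}\label{intertwine}
 U_{\bm+\bn}S_\bm(\xi)x=T_\bm(\xi)U_\bn x
\end{equation}
for $\xi\in E(\bm)$ and $x$ in the domain of $U_\bn$. For $v\in\Sc{V}_S$,
\eqref{adjoint} gives $U_\bn v=\tilde T_\bn\tilde T_\bn^*uv=uv$. Taking $x=v$ in
\eqref{intertwine} shows that $U_{\bm+\bn}$ extends $U_\bm$. The $U_\bn$
therefore have a common unitary extension, which intertwines the representations
by \eqref{intertwine}.
\end{proof}

\begin{remark}
The additional assertions of \cite[Theorem 2.27]{Ful}, for a single
correspondence, can be read off as well. The projections
$\alpha_\bn(P_{\Sc{V}_j})$ are pairwise orthogonal and their sum tends to $I$, so
$\Sc{H}=\bigoplus_j\F{S}[\Sc{V}_j]$ for any $k$. When $k=1$, put $Q=I-P_{\Vh}$
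and let $\Sc{D}$ be the range of $Q-\alpha_1(Q)$. Since $\alpha_j(Q)$ decreases to
$0$, we have $Q=\sum_{j\geq0}\alpha_j(P_{\Sc{D}})$. Hence the maps $\tilde S_j$
combine to a unitary from $\bigoplus_{j\geq0}E(j)\otimes\Sc{D}$ onto $\Vh^\perp$.
By \eqref{factor}, it identifies the representation induced by $\rho|_{\Sc{D}}$
with the restriction of $(S,\rho)$ to $\Vh^\perp$.
\end{remark}

\section{Weakly Closed Algebras and Higher Rank Graphs}\label{wot section}

That $P_{\Vh}$ lies in $\F{S}$ was proved in \cite{DKS} for row isometries, and
in \cite[Lemma 4.7 and Proposition 4.12]{Ful} for graphs and $k$-graphs under the
strong double-cycle hypothesis. The identity $\F{S}P=\F{M}P$ below has the form of
the structure theorems for free semigroup algebras \cite{DKP} and for single
vertex $2$-graphs \cite{FY}. For finitely correlated representations, both facts
follow from \eqref{split} with no hypothesis on the product system. As in
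\cite{DKS,Ful}, we test membership of $\F{S}$ on ampliations.

\begin{theorem}\label{projection}
In the setting of Theorem \ref{main}, let $P=P_{\Vh}$ and let $\F{M}$ be the von
Neumann algebra generated by $\F{S}$. Then $P\in\F{S}$ and $\F{S}P=\F{M}P$.
\end{theorem}

\begin{proof}
Take $d\geq1$ and $x\in\Sc{H}^{(d)}$. Let $\Sc{M}$ be the closure of
$\F{S}^{*(d)}x$, and let $Q$ be the projection onto the reducing subspace
$\F{S}^{(d)}[\Sc{M}]$. The unitary $2Q-I$ commutes with $\F{S}^{(d)}$, so it
permutes the cyclic coinvariant subspaces of $\Sc{H}^{(d)}$. It therefore fixes
the smallest one, which is $\Vh^{(d)}$ by the proof of Theorem \ref{main}(iii).
Thus $Q$ commutes with $P^{(d)}$, and \eqref{split} gives
\begin{equation*}
 P^{(d)}Q\Sc{H}^{(d)}=\Vh^{(d)}\cap Q\Sc{H}^{(d)}\subseteq\Sc{M}.
\end{equation*}
If $X\in\F{M}$, then $X^{(d)}x\in Q\Sc{H}^{(d)}$, and hence
$(PX)^{(d)}x\in\Sc{M}$. Since $d$ and $x$ are arbitrary, $PX$ lies in the strong
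closure of $\F{S}^*$, which is $\F{S}^*$. Taking adjoints gives
$\F{M}P\subseteq\F{S}$, and both assertions follow.
\end{proof}

Applying this to the product system $E(\Lambda)$ of a $k$-graph $\Lambda$
\cite{RS}, we obtain the following.

\begin{corollary}
Let $\Lambda$ be a $k$-graph with finitely many vertices. The
\textsc{wot}-closed algebra of any finitely correlated, fully coisometric
representation of $E(\Lambda)$ contains the projection onto its smallest cyclic
coinvariant subspace.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson, \emph{Minimal $E_0$-semigroups},
arXiv:funct-an/9512004.

\bibitem{BJ} O. Bratteli and P. E. T. Jorgensen, \emph{Endomorphisms of
$\Sc{B}(\Sc{H})$. II. Finitely correlated states on $\Sc{O}_n$}, J. Funct. Anal.
\textbf{145} (1997), 323--373.

\bibitem{BJKW} O. Bratteli, P. E. T. Jorgensen, A. Kishimoto and R. F. Werner,
\emph{Pure states on $\Sc{O}_d$}, J. Operator Theory \textbf{43} (2000), 97--143.

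\bibitem{BSW} A. Brothier, A. Sims and D. Wijesena, \emph{Classification of
representations of higher-rank graph $C^*$-algebras}, arXiv:2604.15883.

\bibitem{BW} A. Brothier and D. Wijesena, \emph{Irreducible Pythagorean
representations of R.~Thompson's groups and of the Cuntz algebra},
arXiv:2306.01256.

\bibitem{DKP} K. R. Davidson, E. Katsoulis and D. R. Pitts, \emph{The structure
of free semigroup algebras}, J. Reine Angew. Math. \textbf{533} (2001), 99--125.

\bibitem{DKS} K. R. Davidson, D. W. Kribs and M. E. Shpigel, \emph{Isometric
dilations of non-commuting finite rank $n$-tuples}, Canad. J. Math. \textbf{53}
(2001), 506--545.

\bibitem{Fow} N. J. Fowler, \emph{Discrete product systems of Hilbert bimodules},
Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{Ful} A. H. Fuller, \emph{Finitely correlated representations of product
systems of $C^*$-correspondences over $\mathbb{N}^k$}, J. Funct. Anal.
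\textbf{260} (2011), 574--611; arXiv:1006.4571.

\bibitem{FY} A. H. Fuller and D. Yang, \emph{Nonself-adjoint $2$-graph algebras},
arXiv:1301.1038.

\bibitem{MS1} P. S. Muhly and B. Solel, \emph{Tensor algebras over
$C^*$-correspondences: representations, dilations, and $C^*$-envelopes},
J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{MS2} P. S. Muhly and B. Solel, \emph{Tensor algebras, induced
representations, and the Wold decomposition}, Canad. J. Math. \textbf{51} (1999),
850--880.

\bibitem{RS} I. Raeburn and A. Sims, \emph{Product systems of graphs and the
Toeplitz algebras of higher-rank graphs}, J. Operator Theory \textbf{53} (2005),
399--429.

\bibitem{RZ} G. A. Raggio and P. R. Zangara, \emph{On the long-time asymptotics
of quantum dynamical semigroups}, arXiv:1402.7287.

\bibitem{SZ} A. Skalski and J. Zacharias, \emph{Wold decomposition for
representations of product systems of $C^*$-correspondences},
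arXiv:math/0702649.

\end{thebibliography}

\end{document}
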